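# Existence of Stationary Feedback Nash Equilibria for Linear Quadratic Differential Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linear quadratic differential games are the basic model of several controllers acting on one plant with different objectives. On an infinite horizon, their stationary feedback Nash equilibria are the stabilizing solutions of coupled algebraic Riccati equations, and such solutions have been known to exist only in special regimes. We prove that an equilibrium exists for every jointly controllable plant, every number $N$ of players and all positive definite weights, provided each player weights another's input less than $\frac{2N-1}{N-1}$ times as heavily as its owner does. The constant is sharp, and controllability cannot be weakened to stabilizability. The cross weights may vanish in several standard settings, including all games with two scalar-input players. For almost all state weights, (i) the number of equilibria is odd, and (ii) with positive definite cross weights, equilibria computed from an $\epsilon$-accurate model are within a factor $1+\mathcal O(\epsilon^2)$ of best responses on the true plant.

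## I. Introduction

The Linear Quadratic Regulator has a complete existence theory: with positive definite weights, an optimal stationary controller exists whenever the plant is stabilizable. Its multi-agent counterpart is the nonzero-sum game of Starr and Ho [1], in which each player chooses a feedback gain to minimize its own quadratic cost [2], [3].

No comparable theory is available for the game. Equilibria correspond to stabilizing solutions of $N$ coupled algebraic Riccati equations. Unlike the coupled equations of Markov jump systems, these do not come from a single minimization. They have no comparison principle, and the cost of a fixed stabilizing controller does not bound their solutions, because one player's effort can provoke a larger effort from the others. Whether a solution exists for a general multivariable, open-loop unstable plant is a question that goes back to [1], [4].

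We answer this question for positive definite weights, under a bound on the cross weights that cannot be improved. We also answer it for several classes of games with vanishing cross weights. Our starting point is the method of Du et al. [5], who invert the linear part of a coupled Riccati system, show that the resulting operator is a contraction, and apply an exact cost-difference formula. That method is local. We use it to solve the game at a large discount rate and then follow the solution down to rate zero. The main new ingredient is an a priori bound that keeps this path from escaping to infinity.

## II. Related Work

The closest existence result is due to Papavassilopoulos, Medanic and Cruz [4]. Using Brouwer's theorem, they obtain an equilibrium when the plant has a sufficient degree of stability relative to the weights, or when certain auxiliary problems satisfy similar conditions. Scalar games are well understood [6], [7], [8]. Other results assume weak coupling [9] or special interaction structures [10], [11]. Convergence of Lyapunov iterations under stabilizability and detectability alone is asserted in [12], but Section V shows that these hypotheses do not guarantee a solution when cross weights are present. Recent work analyzes policy iteration near an equilibrium that is assumed to exist [13], and describes the infinite-horizon problem as largely open [14]. The finite-horizon problem [15], [16] concerns differential equations and is not treated here.

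The contraction argument in [5] builds on [17], [18]. Counting the endpoints of paths is the classical route to oddness theorems for finite games [19], [20]. The change of coordinates in our a priori bound is modeled on Lewis's position in Banach space theory [21].

## III. Preliminaries and Problem Setup

We write $\|\cdot\|$ and $\|\cdot\|_F$ for the spectral and Frobenius norms, and $\underline\sigma(\cdot)$ for the smallest singular value. A tuple $(P_1,\dots,P_N)$ of symmetric matrices is denoted $P_{1:N}$, with norm $\max_i\|P_i\|$. "Almost every" refers to Lebesgue measure.

### A. Linear Quadratic Games

There are $N\ge2$ players. The dynamics and costs are
$$
\dot x=Ax+\sum_{j=1}^N B_ju_j,\qquad J_i=\int_0^\infty\Big(x^\top Q_ix+\sum_{j=1}^N u_j^\top R_{ij}u_j\Big)dt, \tag{1}
$$
where $x\in\mathbb R^n$, $u_j\in\mathbb R^{m_j}$ and $B_j\neq0$. We put $B=[B_1\ \cdots\ B_N]$ and call $R_{ij}$, $i\ne j$, the *cross weights*. Gains $K_1,\dots,K_N$ are stacked into a matrix $K$.

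**Definition 1.** The gains $K$ form a *stationary feedback Nash equilibrium* (an *equilibrium* for short) if $L:=A+BK$ is Hurwitz and the following holds for every $i$ and $x(0)$. When the other players use $u_j=K_jx$, no input $u_i$ that drives $x$ to zero has a lower cost $J_i$ than $u_i=K_ix$.

**Assumption 2.** (a) $Q_i\succ0$ and $R_{ii}\succ0$ for all $i$. (b) The pair $(A,B)$ is controllable. (c) For all $i\neq j$,
$$
0\preceq R_{ij}\preceq rR_{jj}\quad\text{for some}\quad r<r_N:=\frac{2N-1}{N-1}.
$$

Part (b) is a joint condition, so no single player needs to be able to stabilize the plant. Multiplying a cost $J_i$ by a positive constant does not change the equilibria, so (c) need only hold after such a rescaling. A linear change of each input makes $R_{jj}=I$, and we assume this except in Corollary 6.

### B. Coupled Riccati Equations

Given $P_{1:N}$, let $K_i=-B_i^\top P_i$ and $L=A+BK$. The coupled algebraic Riccati equations are
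$$
\mathcal F_i(P_{1:N}):=L^\top P_i+P_iL+Q_i+\sum_{j=1}^N K_j^\top R_{ij}K_j=0,\qquad i=1,\dots,N. \tag{2}
$$
We call a solution *positive* if $P_i\succeq0$ for all $i$, and *regular* if the derivative of $\mathcal F$ is invertible there. The next lemma is standard [3], and Appendix A recalls its proof.

**Lemma 3.** *Under Assumption 2(a) and (c), every positive solution has $L$ Hurwitz and $P_i\succ0$. The formula $K_i=-B_i^\top P_i$ is a bijection from positive solutions to equilibria.*

### C. Certainty Equivalent Play

Suppose the players know only a model with $\|\hat A-A\|\le\epsilon$ and $\|\hat B-B\|\le\epsilon$. Under certainty equivalence, they compute an equilibrium $\hat K$ of the model and apply it to the true plant. Let $\hat J_i$ be the resulting cost. Let $J_i^{\rm br}$ be the infimum of the true cost of player $i$, over inputs that drive $x$ to zero, when the others keep their gains $\hat K_j$.

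The next section answers three questions. (a) When does (2) have a positive solution? (b) How many does it have? (c) How far is $\hat J_i$ from $J_i^{\rm br}$?

## IV. Existence and Perturbation Analysis

**Theorem 4.** *Suppose that Assumption 2 holds and that $R_{ij}\succ0$ for all $i,j$. Then the game has an equilibrium. Moreover, for fixed $A$, $B$ and $R_{ij}$, and for almost every positive definite $Q_{1:N}$, the positive solutions of (2) are all regular and their number is finite and odd.*

The theorem places no condition on the stability of $A$ or on the size of the $Q_i$. The cross weights may be arbitrarily small. Since $r_N>2$, they may also be twice the owner's weight, for any number of players. Hence equilibria exist on an open, dense, full-measure subset of the games with $0\preceq R_{ij}\preceq r_NR_{jj}$. Example 1 shows that this statement fails for every larger constant.

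Many applications take $R_{ij}=0$ for $i\ne j$. The next result allows this.

**Theorem 5.** *Suppose that Assumption 2 holds, with cross weights that may be singular or zero. The conclusions of Theorem 4 hold in each of the following cases:*

*(i) the matrices $B_1,\dots,B_N$ have the same range;*

*(ii) $B$ is square and invertible;*

*(iii) $N=2$ and $m_1=m_2=1$.*

*In addition:*

*(iv) for fixed $B$ of rank $n$ and fixed $R_{ij}$, the number of equilibria is finite and odd for almost every $A$ and positive definite $Q_{1:N}$.*

Case (i) covers players who share an actuator. Case (ii) covers network games in which each player steers its own block of the state. Case (iv) covers almost every game with at least as many inputs as states. Case (iii) gives a complete answer for two scalar inputs, in any state dimension.

**Corollary 6.** *Fix scalars $R_{11},R_{22}>0$ and $R_{12},R_{21}\ge0$. Every two-player game with these input weights, $(A,B)$ controllable and $Q_1,Q_2\succ0$ has an equilibrium if and only if*
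$$R_{12}R_{21}<9\,R_{11}R_{22}.$$

Indeed, rescaling $J_1$ leaves the product of the ratios $R_{12}/R_{22}$ and $R_{21}/R_{11}$ unchanged. If the product is below $9$, both ratios can be made smaller than $r_2=3$, and Theorem 5(iii) applies. Otherwise they can be made equal and at least $3$, and Example 1 applies.

Finally, the quadratic guarantee of [5], [18] extends to games.

**Theorem 7.** *Under the hypotheses of Theorem 4, suppose that all positive solutions are regular, as they are for almost every $Q_{1:N}$. There are constants $\epsilon_0,C>0$, depending on the game, such that the following hold for $\epsilon\le\epsilon_0$. The model has the same number of equilibria as the true game. Each positive solution $\hat P_{1:N}$ for the model is within $C\epsilon$ of a true positive solution. Its gain $\hat K$ stabilizes the true plant, and*
$$
\hat J_i\le(1+C\epsilon^2)\,J_i^{\rm br}\qquad\text{for all } i \text{ and } x(0).
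$$

The guarantee covers every equilibrium of the model, so it does not matter which one a solver returns.

## V. Numerical Examples

Two examples, both solved by hand, show that the hypotheses are needed.

**Example 1 (the constant $r_N$).** Let $n=1$, $A=a\ge0$ and $B_i=Q_i=1$. Let all cross weights equal $r\ge r_N$, so that $1+(N-1)r\ge2N$. For a positive solution $p_{1:N}$ with sum $S$, adding the equations (2) gives
$$
0=2aS-2S^2+N+\big(1+(N-1)r\big)\sum_ip_i^2\ \ge\ 2aS+N>0 .
$$
So there is no equilibrium. When $a>0$ and $r>r_N$, the same contradiction holds for all nearby scalar games.

**Example 2 (controllability).** Take three players, with indices modulo $3$, and let $\Omega$ be the planar rotation by $2\pi/3$. The plant is
$$
\dot x=9x+u_1+u_2+u_3,\qquad \dot y=Fy,\qquad F=-I-1.96\,\Omega .
$$
The eigenvalues of $F$ have real part $-0.02$, so any one player can stabilize the plant. Set $R_{i,i+1}=r=0.49$, $R_{i,i+2}=0$ and
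$$
Q_i=\begin{bmatrix}0.16&c_i\\c_i^\top&I_2\end{bmatrix},\qquad c_1=(0.1,\,0),\quad c_2=c_3=0 .
$$
Suppose a positive solution exists, and let $(p_i,h_i)$ be the first row of $P_i$. Put $\lambda=\sum_jp_j-9>0$ and $z_i=p_i/\lambda$. The $(1,1)$ entries of (2) read
$$
2z_i-z_i^2=rz_{i+1}^2+0.16/\lambda^2,
$$
so $z_i\le10/7$. With $d_i=z_i-z_{i+1}$ and $s_i=z_i+z_{i+1}$, subtracting consecutive equations gives $d_i(2-s_i)=r\,d_{i+1}s_{i+1}$.

Suppose that $|d_{i+1}|>0$ is the largest of the three differences. They sum to zero, so neither of the other two has the same sign as $d_{i+1}$. This forces $s_i>2$ and $s_{i+1}\ge2$. Then $|d_{i+1}|\le\frac{6/7}{0.98}|d_i|<|d_i|$, a contradiction. Hence the $p_i$ have a common value $p$, and the remaining quadratic gives $p=4$ and $\lambda=3$.

The off-diagonal blocks of (2) now read
$$
1.96\,(h_{i+1}-h_i\Omega)-4\sum_jh_j+c_i=0 .
$$
Multiply on the right by $\Omega^{-i}$ and sum over $i$. All terms containing $h$ cancel, leaving $c_1=0$. So there is no equilibrium.

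The example persists with positive cross weights. Take $R_{i,i+2}=\eta>0$ small. At $\eta=0$ the scalar equations are regular, since their derivative has eigenvalues $-18.08$ and $2(1+1.96e^{\pm2\pi\mathrm i/3})$. Together with the bound in Lemma 8 below, this shows that they still have a unique positive solution, which is symmetric and close to $4$. The matrix $F=(\lambda-p)I-p(r\Omega+\eta\Omega^2)$ is then Hurwitz and produces the same cancellation.

## VI. Conclusions

We have shown that controllability and a sharp bound on the cross weights guarantee a stationary feedback Nash equilibrium when all weights are positive definite, and that certainty equivalent play is then generically accurate to second order. For singular cross weights our answer is partial: games outside the four cases of Theorem 5 remain open. In particular, we do not know whether almost every game with zero cross weights and fewer inputs than states has an equilibrium. Our a priori bound also relies on continuous time and a single mode. Discrete-time and Markov jump games are natural next steps.

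## Appendix

### A. Useful matrix facts

**Fact 1.** Let $L^\top P+PL+M=0$, with $P$ symmetric and $M\succ0$. Then $L$ is Hurwitz if and only if $P\succeq0$. In that case $P=\int_0^\infty e^{L^\top t}Me^{Lt}dt\succ0$.

**Fact 2.** Every real square matrix satisfies $\|M\|_F^2=\frac12\|M+M^\top\|_F^2-\operatorname{tr}M^2$.

**Fact 3.** Let $K$ be any gain for which $L=A+BK$ is Hurwitz. Let $\tilde P_i$ solve
$$L^\top\tilde P_i+\tilde P_iL+Q_i+\sum_jK_j^\top R_{ij}K_j=0,$$
and put $\Delta_i=K_i+B_i^\top\tilde P_i$. If the other players use their gains and $u_i$ drives $x$ to zero at finite cost, then
$$
J_i-x(0)^\top\tilde P_ix(0)=\int_0^\infty\big(\|u_i+B_i^\top\tilde P_ix\|^2-\|\Delta_ix\|^2\big)dt .
$$

Fact 1 is Lyapunov's theorem and Fact 2 follows by expanding the square. Fact 3 follows by differentiating $x^\top\tilde P_ix$ along the trajectory.

These facts give Lemma 3. If every $\Delta_i$ is zero, then $K$ is an equilibrium. If $\Delta_ix(0)\ne0$, player $i$ gains by using $u_i=-B_i^\top\tilde P_ix$ for a short time and $K_ix$ afterwards. Finally, a stabilizing $K$ determines $\tilde P_{1:N}$ uniquely.

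**Fact 4.** For $t\ge0$ and $\ell=2N-1$,
$$
r_Nt^{\ell-1}\le2t^\ell+\frac1{N-1},\qquad t^\ell+(2N+1)t-2t^{\ell+1}\le2N .
$$

The first inequality is Young's inequality $\ell t^{\ell-1}\le(\ell-1)t^\ell+1$, divided by $N-1$. In the second, the right side minus the left side equals $(t^{2N}-2Nt+2N-1)+(t-1)(t^{\ell}-1)$. Both summands are nonnegative.

### B. Proof of Theorem 4

Replacing $A$ by $A-\alpha I$, which amounts to discounting the costs, turns (2) into
$$
\mathcal F(P_{1:N})=2\alpha P_{1:N}. \tag{3}
$$
Put $a_i=\operatorname{tr}(B_i^\top P_iB_i)$. This is the cost to player $i$ of impulses in its own input channels. The first lemma, proved in Appendix E, bounds these costs without using controllability.

**Lemma 8.** *Suppose Assumption 2(a) and (c) hold. Choose $\delta\in(0,\frac12]$ with $r\le(1-\delta)r_N$, and let*
$$\kappa=2n\|A\|+\|B\|_F^2+\sum_i\operatorname{tr}Q_i.$$
*For $\alpha\ge0$, every positive solution of (3) satisfies $\sum_ia_i\le\kappa/\delta$. If $\alpha\ge\kappa$, it also satisfies $\|P_{1:N}\|\le4$.*

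The second lemma uses controllability to pass from the input channels to the whole state space.

**Lemma 9.** *Fix the $R_{ij}$, and let $(A,B,Q_{1:N})$ range over a compact set on which Assumption 2 holds. If $B_i^\top P_jB_i$ is bounded for all $i,j$ on a family of positive solutions of (2), then the family is bounded.*

*Proof.* Let $P=\sum_jP_j$ and $H=(I+P)^{1/2}$. By hypothesis $B^\top PB$ is bounded. Since $P_j\preceq P\preceq H^2$, we have
$$
\|K_jH^{-1}\|^2\le\|B_j^\top P_jB_j\|,\qquad \|H^{-1}PB\|^2\le\|B^\top PB\|,\qquad \|HB\|^2\le\|B\|^2+\|B^\top PB\| .
$$
Adding the equations (2) gives
$$
A^\top P+PA=-\sum_iQ_i-\sum_{i,j}K_j^\top R_{ij}K_j-K^\top B^\top P-PBK .
$$
Let $\tilde A=HAH^{-1}$. The two displays and $\|H^{-1}\|\le1$ show that
$$
\tilde A+\tilde A^\top=H^{-1}\big(A+A^\top+A^\top P+PA\big)H^{-1}
$$
is bounded. Since $\operatorname{tr}\tilde A^2=\operatorname{tr}A^2$, Fact 2 shows that $\tilde A$ itself is bounded. Hence $HA^kB=\tilde A^kHB$ is bounded for $0\le k<n$. The controllability matrix has a uniformly bounded right inverse on the compact set, so $H$ is bounded. ∎

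*Main proof of Theorem 4.* We solve (3) for large $\alpha$, bound its positive solutions for smaller $\alpha$, and continue to $\alpha=0$.

**Step (a): A contraction for large $\alpha$.** Write (3) as $\mathcal T_\alpha(P_{1:N})=Q_{1:N}+\mathcal H(P_{1:N})$, where
$$\mathcal T_\alpha(P_{1:N})_i=2\alpha P_i-A^\top P_i-P_iA$$
and $\mathcal H$ is quadratic and independent of $\alpha$. For $\alpha>\|A\|$ we have $\|\mathcal T_\alpha^{-1}\|\le(2\alpha-2\|A\|)^{-1}$. So there is $\alpha_1\ge\kappa$ such that, for all $\alpha\ge\alpha_1$, the operator
$$\mathcal K_\alpha=\mathcal T_\alpha^{-1}\big(Q_{1:N}+\mathcal H(\cdot)\big)$$
maps the ball of radius $4$ into itself and has derivative of norm at most $\frac12$ there. We take $\alpha_1$ large enough that $L-\alpha I$ is also Hurwitz throughout the ball. The fixed point is then a regular solution of (3), and it is positive by Fact 1. By Lemma 8 it is the only positive solution.

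**Step (b): A uniform bound for $0\le\alpha\le\alpha_1$.** All weights are positive definite. Hence there is a constant $c$, independent of $K$, such that for all $i,j$,
$$
Q_j+\sum_kK_k^\top R_{jk}K_k\preceq c\Big(Q_i+\sum_kK_k^\top R_{ik}K_k\Big).
$$
For a positive solution, $P_i$ and $P_j$ solve Lyapunov equations with the same Hurwitz matrix. Fact 1 therefore gives $P_j\preceq cP_i$, and Lemma 8 gives
$$\operatorname{tr}(B_i^\top P_jB_i)\le ca_i\le c\kappa/\delta.$$
The pairs $(A-\alpha I,B)$ are controllable, so Lemma 9 bounds all positive solutions. The bound is locally uniform in $(A,B,Q_{1:N})$.

**Step (c): Continuation.** Let $\Gamma$ be the set of all real solutions $(\alpha,P_{1:N})$ of (3), and let $\Gamma^+$ consist of the positive ones. By Fact 1, the conditions $P_i\succeq0$ and $P_i\succ0$ agree on $\Gamma$. So $\Gamma^+$ is both open and closed in $\Gamma$.

The tuple $Q_{1:N}$ enters (3) additively. By Sard's theorem, for almost every $Q_{1:N}$ the equations (3) have a surjective derivative along $\Gamma$, and all solutions at $\alpha=0$ are regular. By Steps (a) and (b), the set $\Gamma^+\cap\{0\le\alpha\le\alpha_1\}$ is then a compact one-dimensional manifold with boundary. Its boundary consists of the positive solutions at $\alpha=0$ and the single one at $\alpha=\alpha_1$. Such a manifold has a finite, even number of boundary points. So the number of positive solutions at $\alpha=0$ is odd.

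An arbitrary positive definite $Q_{1:N}$ is a limit of such tuples. By Step (b), a subsequence of their positive solutions converges, and the limit is a positive solution for $Q_{1:N}$. Lemma 3 completes the proof. ∎

### C. Proof of Theorem 5

For (i)–(iii), only Step (b) needs a new argument. Until case (iv), we write $A$ for $A-\alpha I$, with $\alpha$ in a compact subset of $[0,\infty)$, and we let $Q_{1:N}$ range over a compact set of positive definite tuples. The letter $C$ denotes constants that are uniform over these data and all their positive solutions.

**Case (i).** Each $B_i$ equals $B_jM_{ji}$ for a fixed matrix $M_{ji}$. So $\|B_i^\top P_jB_i\|\le Ca_j\le C$, and Lemma 9 applies.

**Estimates for the other cases.** Let $W\succ0$ solve $L^\top W+WL+I=0$. Define
$$
\tilde L=W^{1/2}LW^{-1/2},\qquad \nu=\|\tilde L\|_F .
$$
Fact 1 gives $P_i\succeq\underline\sigma(Q_i)W$. Also $\tilde L+\tilde L^\top=-W^{-1}$, so
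$$\operatorname{tr}W^{-1}=-2\operatorname{tr}L=2\sum_ia_i-2\operatorname{tr}A.$$
Lemma 8 and Fact 2 now yield
$$
\|W^{1/2}B\|\le C,\qquad \|W^{-1}\|\le C,\qquad \nu^2\le C-\operatorname{tr}L^2 . \tag{4}
$$

If $B$ has a left inverse $B^+$, it suffices to bound $\nu$. Indeed, along the closed loop started at $x_0$,
$$
u=B^+(\dot x-Ax),\qquad \int_0^\infty\|x\|^2dt=x_0^\top Wx_0,\qquad \int_0^\infty\|\dot x\|^2dt=\|W^{1/2}Lx_0\|^2\le\nu^2x_0^\top Wx_0 .
$$
Hence $P_j\preceq C(1+\nu^2)W$. If $\nu$ is bounded, then (4) bounds $B^\top P_jB$, and Lemma 9 applies.

**Case (ii).** We use only that $B$ has rank $n$. Then (4) bounds both $W$ and $W^{-1}$, so $\|L\|_F\le C\nu$. By (2), $\operatorname{tr}(B_i^\top P_iLB_i)\le0$. Therefore
$$
\operatorname{tr}L^2=\operatorname{tr}(LA)-\sum_i\operatorname{tr}(B_i^\top P_iLB_i)\ge-C\nu .
$$
With (4), this gives $\nu^2\le C+C\nu$. We conclude that
$$
\operat{}{}\text{if }\operatorname{rank}B=n,\ \text{then }\nu,\ L\text{ and }W\text{ are bounded.} \tag{5}
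$$
An invertible $B$ has a left inverse, so (ii) follows.

**Case (iii).** If $B_1$ and $B_2$ are parallel, case (i) applies. Otherwise $B$ has a left inverse, and we must bound $\nu$. Suppose $\nu\to\infty$ along a sequence. By (4), after passing to a subsequence,
$$
\tilde L/\nu\to\Lambda,\qquad W^{1/2}B\to V,\qquad B^+W^{-1/2}\to U .
$$
Here $\Lambda$ is skew-symmetric, $\|\Lambda\|_F=1$ and $UV=I_2$. Consider the $2\times2$ matrix
$$
\Sigma(s)=I+K(sI-L)^{-1}B=B^+(sI-A)(sI-L)^{-1}B,\qquad \det\Sigma(s)=\frac{\det(sI-A)}{\det(sI-L)} .
$$
For real $s>0$ we have $\Sigma(\nu s)\to\hat\Sigma(s):=sU(sI-\Lambda)^{-1}V$. The Cauchy–Schwarz inequality and Fact 1 give
$$
|\Sigma_{ii}(\nu s)-1|=\Big|\int_0^\infty e^{-\nu st}K_ie^{Lt}B_i\,dt\Big|\le\sqrt{\frac{a_i}{2\nu s}}\to0 .
$$
Let $\pm\mathrm i\omega_k$ be the nonzero eigenvalues of $\Lambda$; there is at least one such pair. Taking the limit in the determinant gives
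$$
\hat\Sigma_{12}(s)\,\hat\Sigma_{21}(s)=1-\prod_k\frac{s^2}{s^2+\omega_k^2}. \tag{6}
$$
Both sides are rational, so (6) holds identically. Since $\Lambda$ is diagonalizable with imaginary spectrum, $\hat\Sigma$ has no real poles.

The right side of (6) is positive on $\mathbb R$ and is asymptotic to $s^{-2}\sum_k\omega_k^2$. Since $\hat\Sigma(s)=I+U\Lambda V/s+\mathcal O(s^{-2})$, it follows that $(U\Lambda V)_{12}\ne0$. So $\hat\Sigma_{12}$ has opposite signs for large positive and large negative $s$, and therefore has a real zero. This contradicts (6).

**Case (iv).** Here $P_{1:N}$ may escape to infinity along $\Gamma^+$. We show that it then returns along $\Gamma^+$.

Fix $A$, and take $Q_{1:N}$ for which (3) has a surjective derivative along $\Gamma$, as it does for almost every choice. Then $\Gamma$ is a nonsingular real algebraic curve. The real points of the normalization of its projective closure form a compact real-analytic curve $\bar\Gamma\supset\Gamma$. The set $\bar\Gamma\setminus\Gamma$ is finite, and all coordinates are meromorphic at these added points.

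Consider an added point at which $\alpha$ has a finite positive value, and suppose that one of its two half-branches lies in $\Gamma^+$. On that half-branch, (5) shows that $L-\alpha I$ and its Gramian $W$ are bounded. The eigenvalues of $L-\alpha I$ have real parts at most $-1/(2\|W\|)$. So the meromorphic function $L-\alpha I$ extends analytically across the point, and its value there is Hurwitz. By Fact 1, the other half-branch also lies in $\Gamma^+$ near the point. Adjoin all such points to $\Gamma^+$.

Exclude the values that $\alpha$ takes at added points, and the critical values of $\alpha$ on $\Gamma$. These are finitely many. Between any two remaining positive values, the enlarged $\Gamma^+$ is a compact one-dimensional manifold with boundary. So the number of positive solutions has the same parity at all remaining positive values, and it is odd by Step (a).

Let $E$ be the set of $(A,Q_{1:N})$ for which the number of equilibria is not finite and odd. It is semialgebraic, hence measurable. We have shown that, for every $A$, the set
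$$\{(\alpha,Q_{1:N}):\alpha>0,\ (A-\alpha I,Q_{1:N})\in E\}$$
has measure zero. Integrating over $A$ and using Fubini's theorem shows that $E$ has measure zero. ∎

### D. Proof of Theorem 7

**Step (a): Perturbation of the solutions.** The positive solutions form a compact set and are isolated, so there are finitely many. Let $P^\star_{1:N}$ be one of them. Write
$$\mathcal F(P^\star_{1:N}+X)=\mathcal T(X)+\mathcal H(X),$$
with $\mathcal T$ linear and invertible and $\mathcal H$ quadratic. Let $\hat{\mathcal F}$ be the map (2) for the model. Following [5], define
$$
\mathcal K(X)=\mathcal T^{-1}\big(\mathcal F(P^\star_{1:N}+X)-\hat{\mathcal F}(P^\star_{1:N}+X)-\mathcal H(X)\big).
$$
Then $X$ is a fixed point of $\mathcal K$ exactly when $\hat{\mathcal F}(P^\star_{1:N}+X)=0$.

On a ball $\|X\|\le\rho\le1$, we have $\|\mathcal K(X)\|\le C(\|X\|^2+\epsilon)$, and $\mathcal K$ has Lipschitz constant at most $C(\rho+\epsilon)$. Fix $\rho$ so small that $C\rho\le\frac14$ and the balls around the positive solutions are disjoint and consist of positive definite tuples. For small $\epsilon$, the operator $\mathcal K$ is a contraction of its ball, and its fixed point satisfies $\|X\|\le2C\epsilon$.

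For small $\epsilon$, the model has no other positive solutions. Otherwise, the locally uniform bound in Step (b) of Appendix B would give, as $\epsilon\to0$, a limit that is a true positive solution outside the interiors of these balls.

**Step (b): The cost.** We have $\hat K=K^\star+\mathcal O(\epsilon)$, where $K^\star$ is the gain of $P^\star_{1:N}$. So $A+B\hat K$ is Hurwitz. The matrices of Fact 3 for the gain $\hat K$ satisfy $\tilde P_i=P_i^\star+\mathcal O(\epsilon)$, and hence $\Delta_i=\mathcal O(\epsilon)$. For any deviation with finite cost $J_i$ that drives $x$ to zero, Fact 3 gives
$$
\hat J_i\le J_i+\|\Delta_i\|^2\int_0^\infty\|x\|^2dt\le\Big(1+\frac{\|\Delta_i\|^2}{\underline\sigma(Q_i)}\Big)J_i .
$$
Taking the infimum over deviations proves the theorem. ∎

### E. Proof of Lemma 8

**Step (a): Coordinates that balance the players.** Let $\ell=2N-1$. For $X\succ0$, define
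$$
f(X)=\log\det X+\operatorname{tr}X^{-1}+\frac1{N\ell}\sum_i\operatorname{tr}\big[(X^{-1}P_i)^\ell\big].
$$
The last term is nonnegative. The sum of the first two tends to infinity when an eigenvalue of $X$ tends to $0$ or $\infty$. So $f$ has a minimizer $X$. Put
$$
Z=X^{-1},\qquad Y_i=Z^{1/2}P_iZ^{1/2}\succeq0 .
$$
Differentiating $f$ along $X^{1/2}(I+tS)X^{1/2}$, for arbitrary symmetric $S$, gives
$$
\frac1N\sum_iY_i^\ell=I-Z . \tag{7}
$$
In particular, $0\prec Z\preceq I$ and $Y_i^\ell\preceq NI$. It follows that $Y_i^{\ell-1}\preceq NI$ as well.

**Step (b): A trace identity.** Define
$$
V_j=X^{1/2}B_j,\qquad U_j=Y_jV_j=-Z^{1/2}K_j^\top,\qquad y_j=\|Z^{1/2}U_j\|_F=\|ZP_jB_j\|_F .
$$
Note that $a_j=\operatorname{tr}(V_j^\top Y_jV_j)$. Multiply the $i$th equation of (3) by $Z^{1/2}$ on both sides, take the trace against $Y_i^{\ell-1}/N$, and sum over $i$. We use (7) and the fact that $Z$ commutes with $X^{1/2}$. The result is
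$$
2\alpha\operatorname{tr}(I-Z)=2\operatorname{tr}\big[(I-Z)L\big]+\frac1N\sum_i\operatorname{tr}\big(Y_i^{\ell-1}Z^{1/2}Q_iZ^{1/2}\big)+\frac1N\sum_{i,j}\operatorname{tr}\big(R_{ij}U_j^\top Y_i^{\ell-1}U_j\big). \tag{8}
$$
The second term on the right is at most $\sum_i\operatorname{tr}Q_i$. For the first, $L=A-\sum_jB_jB_j^\top P_j$ and the Cauchy–Schwarz inequality give
$$
2\operatorname{tr}\big[(I-Z)L\big]\le2n\|A\|-2\sum_ja_j+2\sum_jy_j\|B_j\|_F . \tag{9}
$$

**Step (c): The input costs.** Fix $j$ and let
$$M_j=Y_j^{\ell-1}+r_N\sum_{i\ne j}Y_i^{\ell-1}.$$
Apply the first inequality of Fact 4 to the eigenvalues of each $Y_i$ with $i\neq j$, and then use (7). This gives
$$
M_j\preceq Y_j^{\ell-1}+(2N+1)I-2Y_j^\ell-2NZ .
$$
Multiply by $Y_j$ on both sides, and apply the second inequality of Fact 4 to the eigenvalues of $Y_j$:
$$
Y_jM_jY_j\preceq2NY_j-2NY_jZY_j .
$$
Hence $\operatorname{tr}(U_j^\top M_jU_j)\le2N(a_j-y_j^2)$. Also, $Y_j^{\ell+1}\preceq NY_j$ gives $\operatorname{tr}(U_j^\top Y_j^{\ell-1}U_j)\le Na_j$.

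Since $R_{jj}=I$ and $R_{ij}\preceq(1-\delta)r_NI$ for $i\ne j$, we obtain
$$
\frac1N\sum_i\operatorname{tr}\big(R_{ij}U_j^\top Y_i^{\ell-1}U_j\big)\le\frac1N\operatorname{tr}\Big(U_j^\top\big[(1-\delta)M_j+\delta Y_j^{\ell-1}\big]U_j\Big)\le(2-\delta)a_j-y_j^2 , \tag{10}
$$
where the last step uses $\delta\le\frac12$.

Substitute (9) and (10) into (8), and use $2y_j\|B_j\|_F-y_j^2\le\|B_j\|_F^2$. We arrive at
$$
\delta\sum_ja_j+2\alpha\operatorname{tr}(I-Z)\le\kappa .
$$
Both terms on the left are nonnegative, which proves the first claim. If $\alpha\ge\kappa$, then $\operatorname{tr}(I-Z)\le\frac12$, so $X\preceq2I$. Hence $P_i\preceq N^{1/\ell}X\preceq4I$, which proves the second. ∎
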